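# The subvarieties of V(S₇): a short proof by closed sets of words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Jackson, Ren and Zhao proved that the variety generated by the three-element semiring $S_7$ has continuum many subvarieties, exactly six of which are finitely based. We give a self-contained elementary proof. It uses one lemma on sets of words and explicit colourings, and needs no probabilistic construction, subdirectly irreducible algebras or Kneser graphs. The same construction answers the question that ends their paper: for $r\ge3$ there are continuum many varieties between those generated by $S_c(a_1\cdots a_r)$ and $S_c(a_1\cdots a_{r+1})$.

## 1. Results and earlier work

An *ai-semiring* is an algebra $(S,+,\cdot)$ in which $+$ is a semilattice operation, and $\cdot$ is associative and distributes over $+$ on both sides. It is *flat* if it has a multiplicative zero $\infty$ and any two distinct elements have sum $\infty$. We use the following flat semirings.

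- $S_7=\{1,a,\infty\}$, where $1$ is the multiplicative identity and $a^2=\infty$.
- $M_2=\{1,\infty\}$, a subsemiring of $S_7$.
- $B_k=S_c(a_1\cdots a_k)$, consisting of $\infty$ and the nonempty subsets of $[k]=\{1,\dots,k\}$. The product of two disjoint sets is their union, and all other products are $\infty$.

Write $\mathsf V(\cdot)$ for the generated variety. Let $\mathbf N_k$ be the subvariety of $\mathsf V(S_7)$ defined by $x^2y\approx x^2$ and $x_1\cdots x_k\approx y_1\cdots y_k$.

The main results of Gao, Jackson, Ren and Zhao [1] on $\mathsf V(S_7)$ are the following.

**Theorem A.** *A subvariety of $\mathsf V(S_7)$ is finitely based if and only if it does not contain $B_3$. There are exactly six such subvarieties: the trivial variety, $\mathsf V(B_1)$, $\mathsf V(B_2)$, $\mathsf V(M_2)$, $\mathsf V(M_2,B_1)$ and $\mathsf V(M_2,B_2)$.*

**Theorem B.** *For every $r\ge3$, the interval $[\mathsf V(B_r),\mathbf N_{r+1}]$ contains a chain and an antichain of cardinality $2^{\aleph_0}$. In particular, $\mathsf V(S_7)$ has $2^{\aleph_0}$ subvarieties.*

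They also give a general sufficient condition for having no finite basis [1, Theorem 2.2]. We reprove it as Theorem C in Section 6, although our proofs of A and B do not need it.

### Previous proofs

The proofs in [1] have three parts.

1. The negative half of Theorem A uses the Erdős–Hajnal theorem on hypergraphs of large girth and chromatic number. It also uses the analysis of small subalgebras of hypergraph semirings by Jackson, Ren and Zhao [2], who first proved that $S_7$ is nonfinitely based.
2. The positive half uses a finite basis for the variety generated by flat semirings, an analysis of subdirectly irreducible algebras, the classification of minimal ai-semiring varieties, and results of Ren, Jackson, Zhao and Lei [3].
3. Theorem B uses block hypergraph semirings and two external theorems on homomorphisms of Kneser graphs and hypergraphs.

Later work extends these results. Yue [4] classifies the finitely based subvarieties of the larger variety $\mathsf V(S_7^0)$, and Gao [5] obtains continuum many subvarieties for other semirings. Wang, Yin and Wang [6] and Yue and Shao [7] show by probabilistic arguments that every finite ai-semiring whose variety contains $S_7$ is nonfinitely based. Their theorems concern varieties containing every $B_k$, so they do not give Theorem A. I know of no simpler earlier proof of the full statements A and B than that of [1].

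### What is new

The three parts above are replaced, respectively, by:

1. one explicit family of identities and three kinds of colouring (Section 3);
2. a direct computation with five identities (Section 4);
3. a reduction to homomorphisms of directed cycles (Section 5).

Beyond Birkhoff's theorem and the basic facts on free algebras and semilattices, no outside result is used. We also obtain a stronger form of Theorem B, which answers the question at the end of [1].

**Theorem D.** *For every $r\ge3$, the interval $[\mathsf V(B_r),\mathsf V(B_{r+1})\cap\mathbf N_{r+1}]$ contains a chain and an antichain of cardinality $2^{\aleph_0}$.*

Thus $\mathsf V(B_4)$ has continuum many subvarieties, whereas $\mathsf V(B_3)$ has four [3].

### Borrowed ideas

The syntactic semiring is due to Polák [8]. Reading assignments as colourings comes from [2]. The statement of Lemma 3, and the use of identities $t\approx t^2$ indexed by primes, come from [1]. An argument with invariant sets of words appears in [6], and the closure computation in Lemma 5(a) is a special case of their lemma on private points. The identities in Section 3 have the shape of a prism; identities built on prisms are also used by Shao and Yue [9] for Brandt semirings. Replacing the arcs of a digraph by copies of a fixed graph is a standard technique [10].

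## 2. Closed sets of words

Fix a countably infinite alphabet $X$. The free ai-semiring $F$ consists of the finite nonempty subsets of $X^+$, written as sums of words, under union and setwise product. A *substitution* is an endomorphism of $F$.

Write $w\le f$ for the identity $w+f\approx f$. Every identity is equivalent to finitely many of the form $w\le f$, where $w$ is a word and $f\in F$. We use the following observation throughout.

> If a flat semiring satisfies $w\le f$, and an assignment gives all words of $f$ the same value $c\ne\infty$, then it gives $w$ the value $c$.

Letters not mentioned in an assignment receive the value $\infty$, so they cannot occur in such a $w$.

Call a set $W\subseteq X^+$ **$n$-closed** for a variety or semiring $\mathcal V$ if
$$f\subseteq W,\quad |f|\le n,\quad \mathcal V\models w\le f\qquad\Longrightarrow\qquad w\in W.$$
Call $W$ **closed** if it is $n$-closed for all $n$. A set that is $n$-closed for one member of a variety is $n$-closed for the variety.

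For $f,g\in F$, put $f\sim g$ if
$$\lambda f\rho\subseteq W\iff\lambda g\rho\subseteq W\qquad\text{for all }\lambda,\rho\in X^*.$$
This is a congruence, because a union lies in $W$ exactly when each of its parts does. The quotient $\operatorname{Syn}(W)=F/{\sim}$ is the *syntactic semiring* of $W$. By definition, it satisfies $w\le f$ exactly when
$$\lambda\sigma(f)\rho\subseteq W\ \Longrightarrow\ \lambda\sigma(w)\rho\subseteq W\tag{1}$$
for all substitutions $\sigma$ and all $\lambda,\rho\in X^*$.

**Lemma 1.** *Let $\mathcal V$ be a variety of ai-semirings.*

*(a) $W$ is closed for $\mathcal V$ if and only if $\operatorname{Syn}(W)\in\mathcal V$.*

*(b) If $\mathcal V$ is finitely based, there is an $n$ such that every set that is $n$-closed for $\mathcal V$ is closed for $\mathcal V$.*

*Proof.* (a) If $\mathcal V\models w\le f$, then $\mathcal V\models w'\le\lambda\sigma(f)\rho$ for every $w'\in\lambda\sigma(w)\rho$. So closedness gives (1). Conversely, (1) with $\sigma$ the identity and $\lambda,\rho$ empty gives closedness.

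(b) Take a finite basis of identities $w\le f$. Let $d$ bound the lengths of all words in it and the sizes $|f|$, and put $n=d^{d+1}$. Let $W$ be $n$-closed. By (a), it suffices to check (1) for each identity of the basis.

Suppose $\lambda\sigma(f)\rho\subseteq W$ and $w'\in\sigma(w)$. Since $w$ has length at most $d$, there are nonempty sets $\tau(x)\subseteq\sigma(x)$ of size at most $d$ with $w'\in\tau(w)$. Then $\mathcal V\models\lambda w'\rho\le\lambda\tau(f)\rho$, and the right side consists of at most $d\cdot d^d$ words of $W$. Hence $\lambda w'\rho\in W$. ∎

## 3. Varieties containing $B_3$

A *colouring* of letters with $1,2,3$ is an assignment of the singletons $\{1\},\{2\},\{3\}$ of $B_3$. A word then has value $[3]$ exactly when it is *rainbow*, meaning that it has length three and uses all three colours. So if $B_3\models w\le f$, every colouring that makes all words of $f$ rainbow also makes $w$ rainbow.

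**Proposition 2.** *If $B_3\in\mathcal V\subseteq\mathsf V(S_7)$, then $\mathcal V$ is not finitely based.*

*Proof.* Let $n\ge3$. With indices modulo $n$, put
$$\alpha_i=x_iy_{i+1}z_i,\qquad\beta_i=x_{i+1}y_iz_i\qquad(1\le i\le n).$$
Let $W$ consist of all rearrangements of $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_{n-1}$. By Lemma 1(b), it suffices to show that $W$ is not closed for $\mathcal V$ but is $(n-2)$-closed for $B_3$.

*$W$ is not closed.* We claim that $S_7$ satisfies
$$\beta_n\le\alpha_1+\dots+\alpha_n+\beta_1+\dots+\beta_{n-1}.$$
This is clear if the right side is $\infty$. If it is $1$, all letters have value $1$. If it is $a$, all letters have value $1$ or $a$, and each summand has exactly one letter of value $a$. Every letter occurs exactly once in $\alpha_1\cdots\alpha_n$ and exactly once in $\beta_1\cdots\beta_n$. So $n$ letters have value $a$, and exactly one of them lies in $\beta_n$. Hence $\beta_n$ has value $a$.

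*$W$ is $(n-2)$-closed for $B_3$.* Suppose $f\subseteq W$, $|f|\le n-2$ and $B_3\models w\le f$. Each colouring below makes all words of $f$ rainbow, and therefore makes $w$ rainbow.

1. Give every $x_i$ colour 1, every $y_i$ colour 2 and every $z_i$ colour 3. This shows that $w$ is a rearrangement of some $x_iy_jz_k$.

2. Properly colour the cycle $\mathbb Z_n$ so that $i$ is the only vertex of colour 3. For each $s$, give $x_s$ and $y_s$ the colour of $s$, and give $z_s$ the colour used on neither $s$ nor $s+1$. Since $x_i$ has colour 3, the letters $y_j$ and $z_k$ do not. Thus $j\ne i$ and $i\in\{k,k+1\}$. Symmetrically, $j\in\{k,k+1\}$. So $w$ is a rearrangement of $\alpha_k$ or $\beta_k$.

3. Choose $l$ with $1\le l<n$ such that $z_l$ does not occur in $f$. Give every $z_s$ colour 3. For $1\le s\le l$, give both $x_s$ and $y_s$ colour 2 if $s$ is odd, and colour 1 if $s$ is even. For $l<s\le n$, give $x_s$ colour 1 and $y_s$ colour 2. Then $\alpha_s$ and $\beta_s$ are rainbow for $s\ne l,n$, and so is $\alpha_n=x_ny_1z_n$. But $\beta_n=x_1y_nz_n$ is not. So $w$ is not a rearrangement of $\beta_n$.

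Therefore $w\in W$. ∎

## 4. Varieties not containing $B_3$

**Lemma 3.** *Let $m=x_1\cdots x_k$. A variety $\mathcal V\subseteq\mathsf V(S_7)$ omits $B_k$ if and only if it satisfies $m\approx m^2$. In particular, $B_k\in\mathsf V(S_7)$.*

*Proof.* Both $B_k$ and $S_7$ fail $m\approx m^2$, so it remains to derive this identity when $B_k\notin\mathcal V$.

Let $P$ be the set of rearrangements of $m$. Let $\varphi:F\to B_k$ send $x_i$ to $\{i\}$ for $i\le k$, and all other letters to $\infty$. Then $\lambda f\rho\subseteq P$ exactly when $\varphi(f)\neq\infty$ and $\lambda\rho$ lists the letters $x_i$ with $i\in[k]\setminus\varphi(f)$, each once. So $\sim$ is the kernel of $\varphi$, and $\operatorname{Syn}(P)\cong B_k$.

By Lemma 1(a) and commutativity, $\mathcal V$ satisfies $m+w\approx m$ for some word $w\notin P$. Substituting $x_1^2$ for any other letters, we may assume that $w$ uses only $x_1,\dots,x_k$; it is still outside $P$. So some $x_j$ does not occur exactly once in $w$.

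Now $S_7$ satisfies $(m+w)x_j\approx m+w$. This is clear if $x_j=1$ or $m=\infty$. Otherwise $x_j=a$ and all other $x_i$ equal $1$, so $m=a\ne w$ and both sides are $\infty$.

Hence $\mathcal V\models mx_j\approx m$. By symmetry this holds for every $j$, and so $\mathcal V\models m^2\approx m$. ∎

Let $\mathcal K$ be the variety of commutative ai-semirings defined by
$$
\begin{aligned}
&\text{(K1)}\ \ x^3\approx x^2, &&\text{(K2)}\ \ x+y^2\approx x^2y^2, &&\text{(K3)}\ \ x+xy\approx xy^2,\\
&\text{(K4)}\ \ xt\le xy+yz+zt, &&\text{(K5)}\ \ xyz\approx(xyz)^2.
\end{aligned}
$$
The first four hold in $S_7$. For (K4), note that $xy=yz\neq\infty$ forces $x=z$. By Lemma 3, therefore, $\mathcal K$ contains every subvariety of $\mathsf V(S_7)$ that omits $B_3$.

**Proposition 4.** *The subvarieties of $\mathcal K$ are exactly the six varieties listed in Theorem A.*

*Proof.* The semirings $M_2$ and $B_1\subseteq B_2$ lie in $\mathsf V(S_7)$ and satisfy (K5), so the six varieties lie in $\mathcal K$. They are distinct because

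- $x^2\approx y^2$ holds in $B_2$ but not in $M_2$;
- $x\approx x^2$ holds in $M_2$ but not in $B_1$;
- $xy\approx(xy)^2$ holds in $M_2$ and $B_1$ but not in $B_2$.

Every variety is generated by one algebra, so it suffices to identify $\mathsf V(S)$ for $S\in\mathcal K$.

*Step 1: splitting $S$.* By (K1) and (K2),
$$(x+y)^2=x^2+(xy+y^2)=x^2+(xy)^2=x^2y^2=x^2+y^2.$$
Thus squaring is a homomorphism from $S$ onto the set $E$ of squares, and it fixes $E$ pointwise. Sum and product coincide on $E$. So $E$ is just a semilattice, and it is trivial or generates $\mathsf V(M_2)$.

By (K2) and (K5), $S+E\subseteq E$ and $SE\subseteq E$. Collapsing $E$ to a point $\infty$ therefore gives a quotient $T$ in which $\infty$ absorbs both operations. Squaring and the quotient map together embed $S$ in $E\times T$, so $\mathsf V(S)=\mathsf V(E,T)$. By (K3) and (K5),
$$x^2=xyz=x+xy=\infty\quad\text{in }T.\tag{2}$$

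*Step 2: $T\in\mathsf V(B_2)$.* Suppose $B_2\models w\le f$. By commutativity and (K4), we can enlarge $f$, without changing its value in $T$ or $B_2$, so that
$$xy\in f\Rightarrow yx\in f,\qquad xy,yz,zt\in f\Rightarrow xt\in f$$
for all letters $x,y,z,t$. If $f$ contains a word of length at least three, a word $x^2$, or both $x$ and $xy$, then $T\models w\le f$ by (2).

Otherwise, the two-letter words of $f$ are the edges of a loopless graph in which the ends of every walk of odd length are adjacent. Each component is therefore complete bipartite. No one-letter word of $f$ is a vertex of this graph.

Assign $\{1,2\}$ to the one-letter words of $f$. Assign $\{1\}$ and $\{2\}$ to the two sides of each component, choosing the order independently for each component. For every choice $f$ has value $\{1,2\}$, and hence so does $w$. Thus $w$ is a one-letter word of $f$, or consists of two letters on opposite sides of one component. In both cases $w\in f$, so $T\models w\le f$.

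*Step 3: identifying $\mathsf V(T)$.* If $\mathsf V(T)\ne\mathsf V(B_2)$, then Lemma 3 gives $xy=(xy)^2=\infty$ in $T$. For each $t\ne\infty$, the subalgebra $\{t,\infty\}$ is then a copy of $B_1$. Sending $s$ to $t$ if $s+t=t$, and to $\infty$ otherwise, is a homomorphism onto this copy. These homomorphisms separate the points of $T$.

So $\mathsf V(T)$ is trivial, $\mathsf V(B_1)$ or $\mathsf V(B_2)$, and $\mathsf V(E,T)$ is one of the six varieties. ∎

**Proof of Theorem A.** The subvarieties containing $B_3$ are nonfinitely based by Proposition 2. By Lemma 3 and Proposition 4, the others are exactly the six subvarieties of $\mathcal K$. Each of these is defined by the finite basis of $\mathcal K$ and at most five further identities, one to exclude each subvariety of $\mathcal K$ that it does not contain. ∎

## 5. Continuum many subvarieties

Let $G$ and $H$ be finite nonempty simple graphs without isolated vertices, in which every edge lies in a triangle. Take a letter $x_v$ for each vertex and a letter $y_e$ for each edge. Let $t_G\in F$ consist of all rearrangements of the words $x_ux_vy_e$, where $e=uv$ is an edge of $G$. Put $A_G=\operatorname{Syn}(t_G)$, and let $\varepsilon_G$ be the identity $t_G\approx t_G^2$.

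**Lemma 5.**

*(a) $A_G$ belongs to $\mathbf N_4$ and fails $\varepsilon_G$.*

*(b) If there is no graph homomorphism $G\to H$, then $A_H\models\varepsilon_G$.*

*(c) If $G$ is not $r$-colourable, then $B_r\models\varepsilon_G$.*

*Proof.* (a) Suppose $S_7\models w\le t_G$. Assign $a$ to all edge letters and $1$ to all vertex letters. Then $t_G=a$, so $w$ consists of vertex letters and exactly one occurrence of an edge letter, say $y_e$.

Next fix a vertex $v$. Assign $a$ to $x_v$ and to the letters of the edges not containing $v$, and assign $1$ to the other letters of $t_G$. Again $t_G=a$. So $x_v$ occurs once in $w$ if $v\in e$, and does not occur otherwise. Hence $w\in t_G$, and $A_G\in\mathsf V(S_7)$ by Lemma 1(a).

Every substitution instance $f$ of $x^2$, $x^2y$ or $x_1x_2x_3x_4$ contains a word with a repeated letter or of length at least four. So $\lambda f\rho\subseteq t_G$ never holds, and all these instances are equivalent under $\sim$. Thus $A_G\in\mathbf N_4$. Finally, $t_G\not\sim t_G^2$ because $t_G^2\not\subseteq t_G$.

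(b) By length, $\lambda\sigma(t_G^2)\rho\subseteq t_H$ never holds. So if $\varepsilon_G$ fails in $A_H$, then $\lambda\sigma(t_G)\rho\subseteq t_H$ for some $\sigma,\lambda,\rho$. By length again, $\lambda$ and $\rho$ are empty, and $\sigma(x)$ is a set of letters for each letter $x$ of $t_G$. Choose $\pi(x)\in\sigma(x)$.

Define $g$ on the letters of $t_H$ by putting $g(x_v)=v$ and letting $g(y_e)$ be a vertex that completes $e$ to a triangle. Then $g$ maps the three letters of any word of $t_H$ onto a triangle. So $v\mapsto g(\pi(x_v))$ is a homomorphism $G\to H$.

(c) If $t_G\ne\infty$ under some assignment in $B_r$, then adjacent vertices receive disjoint nonempty subsets of $[r]$. Choosing an element of each subset gives an $r$-colouring of $G$. So both sides of $\varepsilon_G$ are always $\infty$. ∎

Fix $r\ge3$. Let $R$ be the complement of the $(2r-1)$-cycle: its vertex set is $\mathbb Z_{2r-1}$, and distinct vertices are adjacent unless they differ by $\pm1$. For $r=3$ it is a pentagon. It has three properties.

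- It is connected, since $i$ is adjacent to $i+2$.
- It is not $(r-1)$-colourable, since its independent sets have at most two vertices.
- Each neighbourhood is $(r-2)$-colourable, since it consists of $r-2$ pairs of consecutive residues.

For a prime $p\ge5$, define $G_p$ as follows. Take disjoint copies $R_i$ of $R$ for $i\in\mathbb Z_p$. Choose one vertex $h_i\in R_i$, called a *hub*, and join $h_i$ to every vertex of $R_{i+1}$. Every edge of $G_p$ lies in a triangle. The *cone* $\{h_i\}\cup R_{i+1}$ is not $r$-colourable, so neither is $G_p$.

**Lemma 6.** *If there is a homomorphism $G_p\to G_q$, then $p=q$.*

*Proof.* Consider a vertex $v\in R_j$ of $G_q$. Its neighbours in $R_j$, together with $h_{j-1}$, induce an $(r-1)$-colourable graph $L(v)$. If $v$ is not a hub, this is its whole neighbourhood. If $v=h_j$, its neighbourhood is $L(v)\cup R_{j+1}$, with no edges between the two parts because $q\ge5$.

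A homomorphism $\psi$ maps $R_{i+1}$ into the neighbourhood of $\psi(h_i)$. Since $R_{i+1}$ is connected and not $(r-1)$-colourable, $\psi(h_i)$ is a hub $h_j$ and $\psi(R_{i+1})\subseteq R_{j+1}$. The vertex $\psi(h_{i+1})$ is likewise a hub, and it lies in $R_{j+1}$, so it is $h_{j+1}$. Going once around the cycle gives $j+p\equiv j\pmod q$. ∎

**Proof of Theorem B.** For a set $Q$ of primes at least 5, let $\mathcal V_Q$ be generated by $B_r$ and the semirings $A_{G_q}$ with $q\in Q$. By Lemma 5(a), $\mathsf V(B_r)\subseteq\mathcal V_Q\subseteq\mathbf N_{r+1}$. By Lemmas 5 and 6,
$$\mathcal V_Q\models\varepsilon_{G_p}\iff p\notin Q.$$
So $Q\mapsto\mathcal V_Q$ is an order embedding of the power set of a countably infinite set.

That power set contains a chain of size $2^{\aleph_0}$, given by Dedekind cuts. It also contains an antichain of that size, given by choosing one element from each of infinitely many disjoint pairs. Finally, there are only countably many identities, and hence at most $2^{\aleph_0}$ varieties. ∎

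This completes the proofs of Theorems A and B.

## 6. The general sufficient condition

Regard the vertices of a finite 3-uniform hypergraph $\mathbb H$ as letters. Let $s_{\mathbb H}$ be the sum of all words $uvz$ such that $\{u,v,z\}$ is an edge. The *girth* of $\mathbb H$ is the least $l\ge2$ for which there is a cycle of $l$ distinct vertices and $l$ distinct edges.

**Theorem C.** *Let $\mathcal V$ be any variety of ai-semirings containing $B_3$. Suppose that, for hypergraphs $\mathbb H$ of arbitrarily large girth, $\mathcal V$ satisfies an identity $s_{\mathbb H}\approx s_{\mathbb H}+g$ with $g\not\subseteq s_{\mathbb H}$. Then $\mathcal V$ is not finitely based.*

This contains [1, Theorem 2.2], because a "non-hyperedge term" in the sense of that paper cannot be a sum of words from $s_{\mathbb H}$.

*Proof.* The set $s_{\mathbb H}$ is not closed for $\mathcal V$. By Lemma 1(b), it suffices to show that it is $n$-closed for $B_3$ when the girth exceeds $n$.

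Suppose $f\subseteq s_{\mathbb H}$, $|f|\le n$ and $B_3\models w\le f$. The edges occurring in $f$ form a hypergraph $\Phi$ without cycles. A colouring of one vertex, or a colouring of a path that makes its edges rainbow, extends to the whole component with all edges rainbow. Indeed, we can add the edges one at a time so that each meets the coloured part in exactly one vertex. In particular, $w$ consists of three distinct vertices of $\Phi$.

Suppose two of them, $u$ and $v$, lie in no common edge of $\Phi$. Give both colour 3. If they are joined by a path $u=v_0,e_1,v_1,\dots,e_l,v_l=v$, then $l\ge2$. In that case colour $v_1,\dots,v_{l-1}$ alternately 1 and 2, and give the third vertex of each $e_i$ the remaining colour. These third vertices are distinct and differ from all the $v_j$, since there are no cycles. In either case, extend the colouring to $\Phi$. Now $w$ is not rainbow, a contradiction.

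So each of the three pairs of letters of $w$ lies in an edge. As there is no cycle of length three, two of these edges coincide. Hence $w\in s_{\mathbb H}$. ∎

## 7. Proof of Theorem D

We show that the varieties $\mathcal V_Q$ of Section 5 lie in $\mathsf V(B_{r+1})$. Since $B_r\subseteq B_{r+1}$, it suffices by Lemma 1(a) to show that $t_G$ is closed for $B_{r+1}$, where $G=G_p$.

**Claim.** *Let $J$ be an independent set of $G$, and let $D$ be a set of at most two vertices outside $J$. Then some proper $(r+1)$-colouring of $G$ has a colour class that contains $J$ and avoids $D$.*

*Proof.* Each cone has $2r-2\ge4$ non-hubs. From each cone that $J$ misses, add to $J$ one non-hub outside $D$. A non-hub lies in only one cone, and that cone contains all its neighbours. So the resulting set $I$ is independent. It avoids $D$ and meets every cone, and it remains to $r$-colour $G-I$.

Deleting a vertex of $R$ leaves $r-1$ pairs of consecutive residues. Hence a cone with any one vertex deleted is $r$-colourable. Colour the cycle of hubs properly with three of the $r$ colours. Cones overlap only in hubs, and each cone contains exactly two hubs, which are adjacent. So we can $r$-colour each cone minus $I$ and permute its colours to agree with the colouring of the hubs. Every edge lies in a cone, so this colours $G-I$ properly. ∎

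Now suppose $B_{r+1}\models w\le t_G$. A proper colouring $c$ of $G$ with colours in $[r+1]$ gives the assignment
$$x_v\mapsto\{c(v)\},\qquad y_{uv}\mapsto[r+1]\setminus\{c(u),c(v)\},$$
under which $t_G$ has value $[r+1]$. So the values of the letters of $w$ partition $[r+1]$. These values have sizes $1$ and $r-1$. Up to rearrangement, $w$ is therefore one of
$$x_{v_0}\cdots x_{v_r},\qquad y_{v_0v_1}y_{v_2v_3}\ \ (\text{only if }r=3),\qquad x_ux_vy_e.$$

In the first two cases, $v_0,\dots,v_r$ have distinct colours under every $c$, so by the Claim they form a clique. This is impossible. By the proof of Lemma 6, a neighbourhood in $G$ is the disjoint union of an $(r-1)$-colourable graph and at most one copy of $R$. Neither part has a clique of size $r$, since the neighbourhoods in $R$ are $(r-2)$-colourable.

In the third case, $u\ne v$, and under every $c$ the colours $c(u)$ and $c(v)$ occur on the ends of $e$. If $u\notin e$, this contradicts the Claim with $J=\{u\}$ and $D=e$. So $u\in e$, and likewise $v\in e$. Hence $w\in t_G$. ∎
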